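\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Hi}{\mathbf{Hi}}
\newcommand{\Betti}{\mathcal{B}}
\newcommand{\ins}{\mathbin{\square}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\ser}{\mathrm{ser}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Presentations and homology of cliff operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combe and Giraudo attached to every unimodal range map $\delta$ an operad $\Cl_\delta$ on
words, determined when it is finitely generated, and asked for its relations. For every such
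$\delta$, we give a minimal presentation of $\Cl_\delta$ and we compute its homology in all
degrees, hence the numbers of generators of its minimal model. The operad is finitely
presented if and only if $\delta$ is $1$-dominated, and in this case all its homology spaces
are finite dimensional. We also obtain minimal presentations and the homology of the operads
on $\delta$-hills for all weakly increasing $\delta$. This enumerates the relations of the
operads on $m$-increasing trees and on $m$-Dyck paths, and proves a conjecture of Combe and
Giraudo on the operad of Dyck paths.
\end{abstract}

\maketitle

\section*{Introduction}
A presentation of a combinatorial operad explains how its objects are built and which
constructions give the same result. Generators and relations are the first two layers of the
homology of the operad, which also records the relations between relations, and so on. For
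Koszul operads, all the layers can be read from the Koszul dual~\cite{LV12}. In general,
Gr\"obner bases provide a resolution~\cite{DK13}, but this resolution need not be minimal.

The operads $\Cl_\delta$ of Combe and Giraudo~\cite{CG23} are usually not quadratic. Their
bases are the $\delta$-cliffs, that is, the words whose $i$-th letter is at most $\delta(i)$,
and their composition inserts a word into another. It is proved in~\cite{CG23} that
$\Cl_\delta$ is finitely generated exactly when $\delta$ is $1$-dominated, and that otherwise
it also needs infinitely many relations. Three problems about presentations are left there:
to decide when finitely many relations suffice; to describe and count the relations of the
operads $\Cl_{\mathbf m}$ on $m$-increasing trees; and to describe and count the generators
(for $m \geq 2$) and the relations of their quotients $\Hi_{\mathbf m}$ on $m$-Dyck paths.
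For $\Hi_{\mathbf 1}$, the numbers of relations are conjectured to form Sequence A001700
of~\cite{Slo}. Presentations are known for the related associative algebras on
cliffs~\cite{CG22}, but to our knowledge the operadic problems have remained open.

We solve these problems and determine all the higher layers as well. Our main result,
Theorem~\ref{thm:main}, gives the Poincar\'e series of the homology of $\Cl_\delta$ for every
unimodal $\delta$ by an explicit functional equation. It yields a dichotomy
(Theorem~\ref{thm:finite}): the homology spaces of positive degree are either all finite
dimensional or all infinite dimensional, according to whether $\delta$ is $1$-dominated or
not. It also proves the minimality of an explicit presentation of $\Cl_\delta$
(Theorem~\ref{thm:presentation}). For weakly increasing $\delta$, a second method treats
cliffs and hills together (Theorem~\ref{thm:increasing}). For instance, the $k$-th homology
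space of $\Hi_{\mathbf 1}$ has, in arity $n + 1$, dimension
\[
    \frac{1}{n - k + 1} \binom{2n - 2k}{n - k} \binom{2n - k - 1}{k - 1},
    \qquad 1 \leq k \leq n,
\]
and the case $k = 2$ is the conjecture.

The shape of our main formula recalls the one of Golod for local rings~\cite{Gol62}, and its
combinatorial ingredient is a matching in the spirit of discrete Morse theory~\cite{For98}.
The second method adapts to nonhomogeneous relations the filtration used by
Hoffbeck~\cite{Hof10} for his Poincar\'e--Birkhoff--Witt criterion.

Section~\ref{sec:prelim} recalls the operads and the homological tools. The main theorem is
proved in Section~\ref{sec:homology}. Section~\ref{sec:presentations} introduces normal forms
and derives the presentations. Section~\ref{sec:particular} contains the enumerations for
arithmetic range maps.

\subsubsection*{General notations and conventions}
We write $[i, j]$ for the set of integers between $i$ and $j$, where $j = \infty$ is allowed.
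A word $w$ has length $\ell(w)$ and letters $w(1), \dots, w(\ell(w))$, and $\epsilon$ is the
empty word. Operads are nonsymmetric, over a field of characteristic zero. In a series in $t$
and $q$, the variable $t$ records the arity unless otherwise stated, and $f(Z)$ denotes the
result of substituting $Z$ for $t$ in $f$.

\section{Preliminaries} \label{sec:prelim}
We recall the constructions of~\cite{CG23} and the facts about the homology of operads that
are needed later.

\subsection{Operads of cliffs and of hills}

\subsubsection{Range maps}
A \emph{range map} is a map $\delta : \N \setminus \{0\} \to \N$, also written as an infinite
word. We say that a letter $a \in \N$ \emph{fits at rank $i$} if $a \leq \delta(i)$, and we
consider only letters that fit at some rank. The map $\delta$ is \emph{unimodal} if the ranks
at which a letter $a$ fits always form an interval, denoted by $[\alpha_a, \beta_a]$. It is
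\emph{$1$-dominated} if $\delta(i) \leq \delta(1)$ for all large enough $i$. For $m \geq 0$,
the range map $\mathbf m$ sends $i$ to $(i - 1)m$.

Let $\delta$ be unimodal. A letter is \emph{small} if it is at most $\delta(1)$, and
\emph{large} otherwise. There are $s := \delta(1) + 1$ small letters, and they are the letters
with $\alpha_a = 1$. Unimodality has the following consequence.
\begin{enumerate}[label=(U)]
    \item If a large letter fits at rank $i$, then every small letter fits at all ranks in
    $[1, i]$.
\end{enumerate}

\subsubsection{The operads}
A \emph{$\delta$-cliff} is a word $w$ such that $w(i)$ fits at rank $i$ for all $i$. Its arity
is $\ell(w) + 1$. A \emph{$\delta$-hill} is a weakly increasing $\delta$-cliff. For
$i \in [1, \ell(u) + 1]$, let $u \ins_i v$ be the word obtained by inserting $v$ into $u$ after
the first $i - 1$ letters of $u$. Set $\bar\delta(i) := \max\{\delta(1), \dots, \delta(i)\}$.
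For unimodal $\delta$, the following holds~\cite[Section 2.1]{CG23}.
\begin{enumerate}[label=(I)]
    \item If $u$ and $v$ are $\bar\delta$-cliffs, then so is $u \ins_i v$. This word is a
    $\delta$-cliff only if both $u$ and $v$ are $\delta$-cliffs.
\end{enumerate}

We identify the elementary basis elements of~\cite{CG23} with the words indexing them. The
operad $\Cl_\delta$ has the $\delta$-cliffs as a basis. Its partial composition $u \circ_i v$
is $u \ins_i v$ if this word is a $\delta$-cliff, and is $0$ otherwise. For weakly increasing
$\delta$, the operad $\Hi_\delta$ has the $\delta$-hills as a basis, and $u \circ_i v$ is
obtained from $u \ins_i v$ by replacing each letter by the maximum of the prefix ending
there~\cite[Section 4.2]{CG23}. In both operads, a nonempty basis word is \emph{prime} if it
is not a partial composition of two nonempty basis words. The primes form a minimal generating
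set.

\subsection{Homology of operads}

\subsubsection{Poincar\'e series}
If $V$ is a space graded by arity and by degree, we set
$\ser(V) := \sum_{n, k} \dim V_k(n)\, t^n q^k$. The composite
$V \circ W := \bigoplus_n V(n) \otimes W^{\otimes n}$ has series $\ser(V)(\ser(W))$.

Let $\Op$ be an operad with $\Op(0) = 0$, with $\Op(1)$ spanned by the unit, and with finite
dimensional components. Its \emph{bar complex} $B(\Op)$ is spanned by the planar rooted trees
whose nodes are labeled by elements of $\Op$ of arity at least $2$. The degree is the number
of nodes, and the differential is the signed sum of the edge contractions. Here and below, an
\emph{edge} joins two nodes. We write $H_k(\Op)$ for the homology of $B(\Op)$ and
$\Betti_\Op := \ser(H(\Op))$.

The spaces $H_k(\Op)$, $k \geq 1$, are the spaces of generators of the minimal model of
$\Op$~\cite{Mar96,LV12,DK13}. In particular, $\dim H_1(\Op)(n)$ is the number of generators of
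arity $n$ in a minimal generating set. A family generating the ideal of relations between
these generators is minimal if and only if it has $\dim H_2(\Op)(n)$ elements of arity $n$ for
every $n$.

\subsubsection{Resolutions}
The following comparison argument is standard, see~\cite{Fre04}.

\begin{Lemma} \label{lem:comparison}
Let $M = \Op \circ N$ be a free left $\Op$-module, with $N$ nonnegatively graded and
$N(0) = 0$, equipped with a differential that is a derivation for the action. Give $N$ the
differential of the quotient of $M$ by the action of the elements of arity at least $2$. If
$\ser(H(M)) = t$, then $H(\Op) \cong H(N)$.
\end{Lemma}
\begin{proof}
The twisted composite $B(\Op) \circ M$ is a bicomplex. Taking first the homology for the
differential of $M$ leaves $B(\Op)$. The twisted composite $B(\Op) \circ \Op$ has homology of
series $t$~\cite[Section 6.5]{LV12}, so taking first the homology in the other direction
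leaves $N$. Hence the total homology is isomorphic both to $H(\Op)$ and to $H(N)$.
\end{proof}

\section{Homology of the operads of cliffs} \label{sec:homology}
In this section $\delta$ is any unimodal range map. We state the main theorem, construct a
resolution made of bracketed words, and compare it with a much smaller subcomplex.

\subsection{Critical marked cliffs}

\subsubsection{Main result}
A \emph{marked cliff} is a word in which some small letters are marked and whose unmarked
letters form a $\delta$-cliff. A marked letter $a$ is written $\br{a}$. The \emph{degree} is
the number of marked letters, the \emph{weight} is the number of unmarked letters, and the
arity is the total number of letters plus one. The \emph{rank} of a position is one plus the
number of unmarked letters on its left.

The \emph{pivot} of a nonempty marked cliff $x$ is the last position holding a small letter,
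marked or not, that fits at the rank of this position. It exists because the first position
qualifies. Switch the pivot from marked to unmarked, or conversely. If the result is a marked
cliff with the same pivot, it is the \emph{partner} of $x$. Otherwise, $x$ is \emph{critical}.
Let $Y$ be the series of the nonempty critical marked cliffs, counted by arity and degree.

For instance, if $\delta = 01000\cdots$, the nonempty critical marked cliffs are the words
$\br{0}^i\, 0\, \br{0}^j\, 1$ with $i, j \geq 0$, so that $Y = t^3 / (1 - qt)^2$.

\begin{Theorem} \label{thm:main}
For any unimodal range map $\delta$,
\begin{equation}
    \Betti_{\Cl_\delta} = \frac{X}{1 - sqX},
\end{equation}
where $X$ is the unique series divisible by $t$ such that $X = t + q\, Y(X)$.
\end{Theorem}

\subsubsection{Enumeration}
Let $g_i := \max\{0, \delta(i) - \delta(1)\}$ be the number of large letters that fit at rank
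$i$. Let $f_i := \max\{0, \delta(1) - \delta(i)\}$ be the number of small letters that do not.
Set $\pi_n := \prod_{i = 1}^n (\delta(i) + 1)$.

\begin{Proposition} \label{prop:Y}
The series $Y$ is equal to
\begin{equation} \label{equ:Y}
    \sum_{1 \leq j \leq c} \frac{\pi_{j - 1} (s - f_j)\, t^{c + 1}}{(1 - sqt)^j}
    \left(
    \frac{\prod_{i = j + 1}^{c} g_i}{1 - f_{c + 1} qt}
    + \frac{q \prod_{i = j}^{c - 1} g_i
        - (1 + q) \prod_{i = j + 1}^{c} \min\{g_{i - 1}, g_i\}}{1 - f_c qt}
    \right).
\end{equation}
\end{Proposition}
\begin{proof}
Let $j$ be the rank of the pivot. The part before the pivot is a $\delta$-cliff of length
$j - 1$ with arbitrary marked letters inserted in its $j$ slots. There are $s - f_j$ choices
for the letter at the pivot. After the pivot there are only large letters and marked letters
that do not fit, and by~(U) the large ones come first. Let $c - j$ be the number of these
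large letters.

If the pivot is unmarked, the large letters have ranks $j + 1, \dots, c$ and the subsequent
marked letters have rank $c + 1$. If the pivot is marked, these ranks are smaller by one. This
gives the two positive terms of~\eqref{equ:Y}. The marked cliff has a partner exactly when the
part after the pivot is allowed in both situations. A small letter that does not fit at rank
$c$ does not fit at rank $c + 1$, so the pairs of partners are counted by the negative term.
\end{proof}

\subsection{A resolution by bracketed words}

\subsubsection{Bracketed cliffs}
Insert into a word some well-matched pairs of brackets, in such a way that every closing
bracket immediately follows a letter. The \emph{outer word} consists of the letters enclosed by
no pair. The \emph{word of a pair} consists of the letters for which this pair is the innermost
enclosing one. We have a \emph{bracketed cliff} if all these words are $\delta$-cliffs. Its
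degree is the number of pairs, its weight is the length of the outer word, and its arity is
the number of letters plus one. A pair is \emph{outer} if no other pair encloses it. For
instance, if $\delta = \mathbf 1$, then $0 \br{\br{0} 0 1} 1 \br{0}$ is a bracketed cliff of
degree $3$ and weight $2$.

Let $M$ be the span of the bracketed cliffs. Order the pairs by their closing brackets, and
let the differential be the alternating sum of the words obtained by erasing one pair. Terms
that are not bracketed cliffs are replaced by $0$. Erasing a pair inserts its word into the
word of the enclosing pair, or into the outer word. Hence, by~(I), $M$ is the quotient of the
complex associated with $\bar\delta$ by a subcomplex, so it is a complex.

The differential never lowers the weight. We denote by $M^{[c, e]}$ the subquotient spanned by
the elements with weight in $[c, e]$, and we set $\mu^{[c, e]} := \ser(H(M^{[c, e]}))$. By
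convention $M^{[\infty, \infty]} = 0$. Let $N := M^{[0, 0]}$, and let $A$ be the subcomplex of
$N$ spanned by the words with exactly one outer pair. Concatenation identifies $N$, as a
complex, with the tensor algebra on $A$.

\begin{Lemma} \label{lem:resolution}
One has $\ser(H(M)) = t$ and $H(\Cl_\delta) \cong H(N)$.
\end{Lemma}
\begin{proof}
A nonempty bracketed cliff is uniquely of the form $xz$ or $\br{x}z$, where $\br{x}$ and $z$
are basis elements of $A$ and $N$. In the first case, $x$ ends at the last letter of the outer
word. Filter by the number of letters of $x$. Erasing an outer pair of $z$ increases this
number, and the other erasures preserve it. In each arity at least $2$, the associated graded
complex is therefore the cone of the identity of $A \otimes N$, which is acyclic. This proves
the first assertion.

A $\delta$-cliff $u$ of length $c$ acts on bracketed cliffs $x_0, \dots, x_c$ by forming
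$x_0\, u(1)\, x_1 \cdots u(c)\, x_c$, which is replaced by $0$ if its outer word is not a
$\delta$-cliff. This makes $M$ the free left module $\Cl_\delta \circ N$. The differential is
a derivation for this action, so Lemma~\ref{lem:comparison} applies.
\end{proof}

\subsubsection{The subcomplex of marked cliffs}
Marked cliffs are the bracketed cliffs in which every pair encloses a single letter. They span
a subcomplex $K$ of $M$. We define $K^{[c, e]}$ as above and set
$\kappa^{[c, e]} := \ser(H(K^{[c, e]}))$.

\begin{Lemma} \label{lem:K}
One has $\ser(H(K)) = t + Y$, and
\begin{align}
    \frac{Y}{t} & = \sum_{a \text{ large}} \kappa^{[\alpha_a - 1, \beta_a - 1]}
        + q \sum_{a \text{ small}} \kappa^{[\beta_a, \infty]},
        \label{equ:K_recursion} \\
    \kappa^{[1, \infty]} & = Y + \frac{s t^2}{1 - sqt}. \label{equ:K_positive}
\end{align}
\end{Lemma}
\begin{proof}
The complex $K$ is the direct sum of the complexes $K_v$ spanned by the marked cliffs with
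underlying word $v$. Its differential raises the weight by exactly one. Declare $\epsilon$
critical. We show by induction on $\ell(v)$ that, in each weight, $\dim H(K_v)$ is the number
of critical marked cliffs on $v$.

Assume this for $v$. By induction on $c$, the rank of the differential from weight $c$ to
weight $c + 1$ is then the number of pairs of partners having these weights. Call a marked
cliff \emph{unpaired in $[c, e]$} if its weight lies in $[c, e]$ and it has no partner with
weight in $[c, e]$. It follows that, in each weight, $\dim H(K_v^{[c, e]})$ is the number of
marked cliffs on $v$ that are unpaired in $[c, e]$. Now append a letter $a$ to $v$.

If $a$ is large, the map $x \mapsto xa$ identifies $K_v^{[\alpha_a - 1, \beta_a - 1]}$ with
$K_{va}$ and preserves pivots. Thus $xa$ is critical exactly when $x$ is unpaired in
$[\alpha_a - 1, \beta_a - 1]$.

If $a$ is small, the words $x \br{a}$ with $x$ of weight at least $\beta_a$ span a subcomplex
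of $K_{va}$. It is a copy of $K_v^{[\beta_a, \infty]}$, shifted by one degree. The quotient is
spanned by the words $x \br{a}$ and $xa$ with $x$ of weight less than $\beta_a$. These two
words are partners, and the quotient is the cone of an identity map, hence acyclic. In the
subcomplex, $x \br{a}$ has the same pivot as $x$, and it is critical exactly when $x$ is
unpaired in $[\beta_a, \infty]$.

This completes the induction, and summing over $v$ and $a$ gives~\eqref{equ:K_recursion}.
Finally, the part of weight $0$ of $K$ has series $t / (1 - sqt)$. The differential is
injective on it in arities at least $2$, since every small letter fits at rank $1$. Deleting
this part adds its image to the homology, which gives~\eqref{equ:K_positive}.
\end{proof}

\subsection{Proof and consequences of the main theorem}

\subsubsection{A spectral sequence}
Let $A'$ be the part of $A$ spanned by the words with at least two letters. Let $W$ be the
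tensor algebra on $H(A')$, where the arity is still the number of letters plus one. Set
$\eta := \ser(H(A')) / t$ and $Z := \ser(W) = t / (1 - \eta)$. The complement of $A'$ in $A$
is spanned by the $s$ words $\br{a}$. By the K\"unneth formula,
\begin{equation} \label{equ:N}
    \ser(H(N)) = \frac{t}{1 - sqt - \eta} = \frac{Z}{1 - sqZ}.
\end{equation}

The \emph{skeleton} of a bracketed cliff is the marked cliff obtained by deleting, with their
contents, all the outer pairs enclosing at least two letters. In arity $n$, filter
$M^{[c, e]}$ by
\begin{equation}
    \phi := n \cdot (\text{weight}) + (\text{number of letters of the skeleton}).
\end{equation}
The second term is less than $n$, so the weight is a weakly increasing function of $\phi$.
Erasing a pair that is not outer preserves $\phi$. Erasing an outer pair around one letter
raises $\phi$ by $n$. Erasing any other outer pair raises $\phi$ by more than $n$. Hence the
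spectral sequence of this filtration satisfies, in arity $n$,
\begin{equation} \label{equ:pages}
    E_1 = \dots = E_n = K^{[c, e]} \circ W,
    \qquad
    E_{n + 1} = H\bigl(K^{[c, e]}\bigr) \circ W,
\end{equation}
the differential $d_n$ being that of $K^{[c, e]}$.

\begin{Lemma} \label{lem:degeneration}
If $\mu^{[1, \infty]}$ and $\kappa^{[1, \infty]}(Z)$ have the same coefficient of $t^n$, then
so do $\mu^{[c, e]}$ and $\kappa^{[c, e]}(Z)$ for all $1 \leq c \leq e \leq \infty$.
\end{Lemma}
\begin{proof}
By~\eqref{equ:pages}, the hypothesis says that the spectral sequence of $M^{[1, \infty]}$
degenerates at $E_{n + 1}$. We must prove the same for $M^{[c, e]}$. Let $z$ be an element of
its page $E_n$, homogeneous for $\phi$, with $d_n z = 0$. It is enough to find a cycle of
$M^{[c, e]}$ whose component of lowest filtration represents $z$.

If $z$ has weight $e$, any homogeneous $d_0$-cycle representing $z$ will do, because erasing an
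outer pair raises the weight. If $z$ has weight less than $e$, then $d_n z = 0$ also holds in
the spectral sequence of $M^{[1, \infty]}$. By degeneration, there is a cycle of
$M^{[1, \infty]}$ whose component of lowest filtration represents $z$. All the terms of this
cycle have weight at least that of $z$. It thus lies in $M^{[c, \infty]}$, and its image in
$M^{[c, e]}$ is the required cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $M$ is acyclic in arities at least $2$, the long exact sequence in homology gives
\begin{equation} \label{equ:acyclic}
    \mu^{[0, c - 1]} = t + q\, \mu^{[c, \infty]}, \qquad 1 \leq c \leq \infty.
\end{equation}
The basis elements of $A$ with last letter $a$ are the words $\br{xa}$ where $x$ has weight in
$[\alpha_a - 1, \beta_a - 1]$. Hence
$\ser(H(A)) = qt \sum_a \mu^{[\alpha_a - 1, \beta_a - 1]}$. Applying~\eqref{equ:acyclic} to the
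small letters and removing the words with one letter, we get
\begin{equation} \label{equ:eta}
    \frac{\eta}{q} = \sum_{a \text{ large}} \mu^{[\alpha_a - 1, \beta_a - 1]}
        + q \sum_{a \text{ small}} \mu^{[\beta_a, \infty]}.
\end{equation}
All the intervals in~\eqref{equ:eta} are contained in $[1, \infty]$.

We prove by induction on $n$ that $\mu^{[c, e]} \equiv \kappa^{[c, e]}(Z) \pmod{t^n}$ for all
$1 \leq c \leq e \leq \infty$. For $n = 2$, both sides vanish. Assume the congruences for $n$.
Comparing~\eqref{equ:eta} with~\eqref{equ:K_recursion} gives
$\eta \equiv q\, Y(Z) / Z \pmod{t^n}$, and therefore
\begin{equation} \label{equ:Z}
    Z = t + \eta Z \equiv t + q\, Y(Z) \pmod{t^{n + 1}}.
\end{equation}
Using in turn~\eqref{equ:acyclic} with $c = 1$, \eqref{equ:N}, \eqref{equ:Z},
and~\eqref{equ:K_positive}, we obtain
\[
    t + q\, \mu^{[1, \infty]} = \ser(H(N)) = Z + \frac{sqZ^2}{1 - sqZ}
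    \equiv t + q\, \kappa^{[1, \infty]}(Z) \pmod{t^{n + 1}}.
\]
By Lemma~\ref{lem:degeneration}, all the congruences hold for $n + 1$.

Thus~\eqref{equ:Z} holds for every $n$, that is, $Z = X$. The theorem follows from
Lemma~\ref{lem:resolution} and~\eqref{equ:N}.
\end{proof}

\subsubsection{Finiteness}
The next statement extends the finite generation criterion of~\cite[Section 2.3]{CG23} to
every homological degree.

\begin{Theorem} \label{thm:finite}
Let $\delta$ be a unimodal range map.
\begin{enumerate}[label={\it (\roman*)}]
    \item If $\delta$ is $1$-dominated, then every $H_k(\Cl_\delta)$ is finite dimensional and
    $\Betti_{\Cl_\delta}$ is algebraic.
    \item Otherwise, $H_k(\Cl_\delta)$ is infinite dimensional for every $k \geq 1$.
\end{enumerate}
In particular, $\Cl_\delta$ is finitely presented if and only if $\delta$ is $1$-dominated.
\end{Theorem}
\begin{proof}
If $\delta$ is $1$-dominated, then $g_i = 0$ for large $i$. The sequence $(f_i)$ is weakly
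increasing and bounded, hence eventually constant. Therefore the terms of~\eqref{equ:Y} with
large $c$ vanish. So $Y$ is rational, and the coefficient of each $q^k$ in $Y$ is a polynomial
in $t$. The first property makes $X$ and $\Betti_{\Cl_\delta}$ algebraic. The second one passes
to $X$ by iterating $X = t + q\, Y(X)$, and then to $\Betti_{\Cl_\delta}$.

If $\delta$ is not $1$-dominated, the letter $a := \delta(1) + 1$ satisfies
$\beta_a = \infty$. The words $0^{\alpha_a - 1} a^j$, $j \geq 1$, are critical of degree $0$,
so the coefficient of $q$ in $X$ is not a polynomial. Since $\Betti_{\Cl_\delta}$ dominates
$(sqt)^{k - 1} X$ coefficientwise, neither is its coefficient of $q^k$.
\end{proof}

\section{Normal forms and presentations} \label{sec:presentations}
We first work with weakly increasing range maps, for cliffs and hills simultaneously. We then
return to $\Cl_\delta$ for arbitrary unimodal $\delta$.

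\subsection{Normal forms} \label{subsec:normal}
Let $\delta$ be weakly increasing and let $\Op$ be $\Cl_\delta$ or $\Hi_\delta$. Here,
\emph{word} means basis word of $\Op$.

\subsubsection{Soft positions}
A position $j$ of a word $w$ is \emph{soft} if $w(j)$ is small or, in the case of hills only,
if $w(j) = w(j - 1)$. For $w \ne \epsilon$, let $\lambda(w)$ be the last soft position. Let
$w^-$ be the sequence obtained by deleting this position, and set
$b(w) := \min\{w(\lambda(w)), \delta(1)\}$.

Let $u$ and $v$ be nonempty words and $i \in [1, \ell(u) + 1]$. The triple $(u, i, v)$ is
\emph{normal} if $v$ is a single letter, if $i > \lambda(u)$, and, in the case of hills, if
moreover $v \geq \min\{u(i - 1), \delta(1)\}$.

\begin{Lemma} \label{lem:soft}
\begin{enumerate}[label={\it (\roman*)}]
    \item If $w = u \circ_i v$ with $u$ and $v$ nonempty, then $i$ is a soft position of $w$.
    \item A word $w$ of length at least $2$ is prime if and only if $w^-$ is not a
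    $\delta$-cliff.
    \item The map $(u, i, v) \mapsto u \circ_i v$ is a bijection from normal triples to
    nonempty nonprime words. Its inverse is $w \mapsto (w^-, \lambda(w), b(w))$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The letter $w(i)$ is the small letter $v(1)$, or, for hills, it may be $w(i - 1)$. This
proves~(i).

Let $w = u \circ_i v$ with $u$ and $v$ nonempty. Since
$u \circ_1 v = v \circ_{\ell(v) + 1} u$, we may assume $i \geq 2$. Let
$j > \lambda(w) \geq i$. As $j$ is not soft, $w(j)$ is the $j$-th letter of $u \ins_i v$. It
comes from a position at most $j - 1$ of $u$ or of $v$, so $w(j) \leq \delta(j - 1)$. Hence
$w^-$ is a $\delta$-cliff.

Conversely, assume that $\ell(w) \geq 2$ and that $w^-$ is a $\delta$-cliff. Then
$\lambda(w) \geq 2$, for otherwise $w^-$ would start with a large letter. The letters after
position $\lambda(w)$ are still not soft in $w^-$, so $\lambda(w^-) < \lambda(w)$. For hills we
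also have $w(\lambda(w)) \geq w(\lambda(w) - 1)$, with equality if $w(\lambda(w))$ is large.
Thus $(w^-, \lambda(w), b(w))$ is normal and its composition is $w$. This proves~(ii) and the
surjectivity in~(iii).

Finally, let $(u, i, v)$ be normal and $w := u \circ_i v$. The letters of $u$ from position $i$
on are large and, for hills, greater than $u(i - 1)$. They are therefore unchanged and not soft
in $w$, so $\lambda(w) = i$ and $w^- = u$. For cliffs $w(i) = v$, and for hills
$w(i) = \max\{u(i - 1), v\}$. In both cases $b(w) = v$.
\end{proof}

\subsubsection{Normal trees}
From now on, a \emph{tree} is a basis element of the free operad on the primes, and its
\emph{value} is its image in $\Op$. An edge joining a node labeled by $p$ to its $i$-th child,
labeled by $p'$, is \emph{normal} if $(p, i, p')$ is normal.

Let $\nf(\epsilon)$ be the tree with no node. For prime $w$, let $\nf(w)$ be the node labeled
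by $w$. For the other words, set
\begin{equation}
    \nf(w) := \nf(w^-) \circ_{\lambda(w)} b(w).
\end{equation}
The value of $\nf(w)$ is $w$. We denote by $\nu(w)$ its number of nodes. For instance, in
$\Cl_{\mathbf 1}$ we have $\nf(00012) = 012 \circ_2 (0 \circ_2 0)$.

For two trees with the same arity, we write $T' \prec T$ if the first of the following criteria
that distinguishes them is satisfied:
\begin{enumerate}
    \item $T'$ has more nodes than $T$;
    \item the sequence of the depths of the leaves of $T'$, read from left to right, is
    lexicographically smaller than that of $T$;
    \item the sum of the letters of all the labels is greater in $T'$ than in $T$.
\end{enumerate}
The three statistics are additive under grafting. Hence, replacing a connected part of a tree
by a smaller one gives a smaller tree.

\begin{Lemma} \label{lem:normal}
The trees all of whose edges are normal are exactly the trees $\nf(w)$. Any tree $T$ of value
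$w$ is turned into $\nf(w)$ by finitely many replacements of a nonnormal edge $p \circ_i p'$ by
$\nf(p \circ_i p')$, and each replacement decreases the tree for $\prec$.
\end{Lemma}
\begin{proof}
In a tree with only normal edges and root $p$, the other nodes are labeled by letters. They
form right combs grafted on leaves $i > \lambda(p)$ of the root. Graft them one at a time from
left to right. Suppose that $b$ is grafted on the $i$-th leaf of a tree of value $u$. By
induction and Lemma~\ref{lem:soft}(iii), $\lambda(u)$ is the position of the previously grafted
letter, or $\lambda(p)$ if there is none, so $i > \lambda(u)$. Moreover, if the parent of $b$
is the root, then $u(i - 1)$ is the letter of $p$ just before the leaf. If not, then
$\min\{u(i - 1), \delta(1)\}$ is the label of the parent. Hence $(u, i, b)$ is normal, and
$\nf(u \circ_i b) = \nf(u) \circ_i b$. Such a tree is thus the normal form of its value.

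Next, let $(p, i, p')$ be a nonnormal triple of primes with composition $w$. We show that
$\nf(w) \prec p \circ_i p'$. Since $w$ is not prime, $\nu(w) \geq 2$, and we may assume that
$\nu(w) = 2$. By Lemma~\ref{lem:soft}(i), $i \leq \lambda(w)$. If $i < \lambda(w)$ or
$\ell(p') \geq 2$, the second criterion applies. Otherwise, $p \leq w^-$ letter by letter and
$p' \leq b(w)$. These are not both equalities since the triple is not normal, so the third
criterion applies.

There are finitely many trees of each arity. The replacements therefore stop, and they stop at
a tree with only normal edges and the same value as $T$. This tree is $\nf(w)$. In particular,
$\nf(w)$ has only normal edges.
\end{proof}

\subsection{Minimal presentations}

\subsubsection{For weakly increasing range maps}
With $\Op$ as above, set $\Phi_\Op(t, q) := \sum_w t^{\ell(w) + 1} q^{\nu(w)}$.

\begin{Theorem} \label{thm:increasing}
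Let $\delta$ be weakly increasing and let $\Op$ be $\Cl_\delta$ or $\Hi_\delta$. The dimension
of $H_k(\Op)(n)$ is the number of trees with $n$ leaves, $k$ nodes, and no normal edge, and
\begin{equation} \label{equ:inverse}
    \Phi_\Op(\Betti_\Op, -q) = t.
\end{equation}
The primes, together with the relations $p \circ_i p' - \nf(p \circ_i p')$ for all nonnormal
triples $(p, i, p')$ of primes, form a minimal presentation of $\Op$.
\end{Theorem}
\begin{proof}
We use the filtration of~\cite{Hof10}. Replacing each label by its normal form identifies the
basis of $B(\Op)$ with the pairs $(T, S)$, where $T$ is a tree and $S$ is a set of normal edges
of $T$, to be contracted. By Lemma~\ref{lem:normal}, the differential either adds a normal edge
to $S$ or produces a pair $(T', S')$ with $T' \prec T$.

Filter by a linear extension of $\prec$. The graded piece of $T$ is the complex of all the
subsets of its set of normal edges. It is acyclic unless $T$ has no normal edge, and in this
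case it has one class, whose degree is the number of nodes of $T$. A higher differential would
send the class of $T$ to the class of a smaller tree with one node fewer. This is excluded by
the first criterion defining $\prec$, which proves the first assertion.

The stated relations generate all the relations by Lemma~\ref{lem:normal}. They are in
bijection with the trees with two nodes and no normal edge, so the presentation is minimal.

Identity~\eqref{equ:inverse} is the classical inversion of tree series, see~\cite{Lod05}. Its
left-hand side counts, with sign $(-1)^{\# R}$, the trees $T$ equipped with a set $R$ of nodes
of the following kind: $R$ is empty or is a subtree containing the root, the edges inside $R$
are normal, and the edges between nodes outside $R$ are not. Fix $T$ with at least one node,
and let $R_0$ be its largest subtree containing the root and having only normal edges. If there
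is a normal edge outside $R_0$, no $R$ exists. Otherwise, the sets $R$ are obtained by removing
from $R_0$ any set of nodes without children in $R_0$, and the signs cancel.
\end{proof}

In particular, let $\gamma(t)$ count the primes by length, and let $D_k(t)$ count by length the
words with $\nu \geq k$. The minimal relations, counted by arity minus one, have series
\begin{equation} \label{equ:relations}
    \gamma \cdot \frac{d}{dt}(t \gamma) - D_2 + D_3,
\end{equation}
since the first term counts all the trees with two nodes and $D_2 - D_3$ counts the normal
ones.

\subsubsection{For unimodal range maps}
Let $\delta$ be unimodal. We apply Section~\ref{subsec:normal} to $\Cl_{\bar\delta}$, which has
the same small letters. By~(I), the primes of $\Cl_\delta$ are the primes of $\Cl_{\bar\delta}$
that are $\delta$-cliffs, and the normal form of a $\delta$-cliff involves only such primes. We
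set $\nf_\delta(w) := \nf(w)$ if $w$ is a $\delta$-cliff, and $\nf_\delta(w) := 0$ otherwise.

\begin{Theorem} \label{thm:presentation}
For any unimodal range map $\delta$, the primes and the following relations form a minimal
presentation of $\Cl_\delta$:
\begin{enumerate}[label={\rm (R\arabic*)}]
    \item $p \circ_i p' - \nf_\delta(p \ins_i p')$, for each nonnormal triple $(p, i, p')$ of
    primes;
    \item $\nf(v) \circ_i b$, for each nonempty $\delta$-cliff $v$, each
    $i \in [\lambda(v) + 1, \ell(v) + 1]$, and each small letter $b \leq \delta(i - 1)$ such
    that $v \ins_i b$ is not a $\delta$-cliff.
\end{enumerate}
\end{Theorem}
\begin{proof}
These relations hold in $\Cl_\delta$. Let $J$ be the ideal that they generate. By
Lemma~\ref{lem:normal} and~(R1), every tree is congruent modulo $J$ to $0$ or to a tree
$\nf(w)$, where $w$ is a $\bar\delta$-cliff and all the labels are $\delta$-cliffs. To prove
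that the relations suffice, we show by induction on $\ell(w)$ that such a tree lies in $J$
whenever $w$ is not a $\delta$-cliff.

The tree has at least two nodes, so $\nf(w) = \nf(v) \circ_i b$ with $(v, i, b)$ normal. If $v$
is not a $\delta$-cliff, the induction hypothesis applies. If $v$ is a $\delta$-cliff and
$b \leq \delta(i - 1)$, then $\nf(w)$ is of type~(R2).

There remains the case where $v$ is a $\delta$-cliff and $b > \delta(i - 1)$. Then $i \geq 3$.
By~(U), the letters of $v$ from position $i - 1$ on are small. Since $i > \lambda(v)$, we have
$v = v'a$ with $\ell(v') = i - 2$ and $a$ small. The element $a \circ_2 b - b \circ_1 a$ lies
in $J$: this follows from~(R1) if $ab$ is a $\delta$-cliff, and from~(R1) and~(R2) otherwise.
Hence, modulo $J$,
\[
    \nf(w) = \nf(v') \circ_{i - 1} (a \circ_2 b)
    \equiv \nf(v') \circ_{i - 1} (b \circ_1 a) = \nf(v'b) \circ_{i - 1} a.
\]
The word $v'b$ is not a $\delta$-cliff, so the induction hypothesis applies again.

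For minimality, we count the relations. Write $Y = Y_0 + qY_1 + \cdots$. By
Lemma~\ref{lem:soft}(ii) and~(I), $Y_0$ counts the primes of length at least $2$. By
Theorem~\ref{thm:main}, the series of $H_2(\Cl_\delta)$ is
\[
    \Bigl(\frac{dY_0}{dt} + 2st\Bigr) Y_0 + s^2 t^3 + Y_1.
\]
The first term counts the relations~(R1) with $\ell(p') \geq 2$. The second one counts those
where $p$ and $p'$ are letters. It remains to match the other relations with the critical
marked cliffs of degree $1$. Such a marked cliff is obtained by inserting $\br{b}$ in the
$i$-th slot of a $\delta$-cliff $v$, which is nonempty because $\br{b}$ alone is not critical.
There are three cases.
\begin{itemize}
    \item If $i \leq \lambda(v)$, the pivot is the last small letter of $v$. The marked cliff
    is critical exactly when $v^-$ is not a $\delta$-cliff, that is, when $v$ is a prime of
    length at least $2$. This gives the remaining relations~(R1).
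    \item If $i > \lambda(v)$ and $b \leq \delta(i)$, then $b \leq \delta(i - 1)$ and the pivot
    is $\br{b}$. The marked cliff is critical exactly when $v \ins_i b$ is not a
    $\delta$-cliff.
    \item If $i > \lambda(v)$ and $b > \delta(i)$, then $v \ins_i b$ is not a $\delta$-cliff,
    and $i = \ell(v) + 1$ by~(U). The pivot is the last small letter of $v$. The marked cliff
    is critical exactly when $b \leq \delta(i - 1)$ or $v^-$ is not a $\delta$-cliff. The
    latter condition forces $v$ to end with a large letter, and so implies the former by~(U).
\end{itemize}
The last two cases give exactly the relations~(R2).
\end{proof}

For instance, if $\delta = 01000\cdots$, the generators are $0$ and $01$, and the eight minimal
relations are
\[
    0 \circ_1 0 - 0 \circ_2 0, \quad
    0 \circ_1 01 - 01 \circ_3 0, \quad
    0 \circ_2 01, \quad
    01 \circ_1 0, \quad
    01 \circ_2 0, \quad
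    01 \circ_i 01 \enspace (1 \leq i \leq 3).
\]

\section{Arithmetic range maps} \label{sec:particular}
Let $m \geq 1$ and $\delta = \mathbf m$, so that $0$ is the only small letter.
Theorem~\ref{thm:increasing} describes the minimal relations of $\Cl_{\mathbf m}$ and
$\Hi_{\mathbf m}$, and reduces their homology to the distribution of $\nu$. We now compute this
distribution.

\subsection{Operads on $m$-increasing trees}
Here $\pi_n = \prod_{i = 1}^n (1 + (i - 1)m)$.

\begin{Theorem} \label{thm:cliff_m}
For $1 \leq k \leq n$, there are $\pi_n / \pi_k$ $\mathbf m$-cliffs $w$ of length $n$ such that
$\nu(w) \geq k$. For $n \geq 3$, the number of minimal relations of arity $n + 1$ of
$\Cl_{\mathbf m}$ is
\begin{equation}
    \frac{n + 2}{2} \sum_{i = 1}^{n - 1} \gamma_i \gamma_{n - i}
    - \frac{2m}{(m + 1)(2m + 1)}\, \pi_n,
\end{equation}
where $\gamma_1 := 1$ and $\gamma_i := \frac{m}{m + 1} \pi_i$ for $i \geq 2$.
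\end{Theorem}
\begin{proof}
Let $d_{n, k}$ count the cliffs of length $n$ with $\nu \geq k$, so that $d_{n, 0} = \pi_n$.
For $k \geq 1$, Lemma~\ref{lem:soft} shows that $\nu(w) \geq k$ exactly when $w$ has $k - 1$
zeros or more and deleting the last $k - 1$ of them leaves a nonempty cliff. Hence
$\nu(w0) = \nu(w) + 1$. For $a \ne 0$ and $\ell(w) = n - 1$, we have $\nu(wa) \geq k$ exactly
when $\nu(w) \geq k$ and $a \leq (n - k)m$. Therefore
\[
    d_{n, k} = d_{n - 1, k - 1} + (n - k)m\, d_{n - 1, k},
\]
and $d_{n, k} = \pi_n / \pi_k$ follows by induction. Thus $\gamma_i$ is the number of primes of
length $i$, as already found in~\cite{CG23}. The formula now follows
from~\eqref{equ:relations}.
\end{proof}

From arity $4$ on, this gives $3, 13, 65, 372, 2424$ for $m = 1$ and $6, 44, 378, 3788$ for
$m = 2$. These are the values found by computer in~\cite{CG23}.

\subsection{Operads on $m$-Dyck paths}

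\subsubsection{The general case}
By Lemma~\ref{lem:soft}, an $\mathbf m$-hill $w$ of length at least $2$ is prime if and only if
$w(j) > (j - 2)m$ for some $j > \lambda(w)$. Let $F(t)$ and $G(t)$ be the Fuss--Catalan series
defined by $F = 1 + tF^{m + 1}$ and $G = 1 + tG^m$. The series $F$ counts the $\mathbf m$-hills
by length~\cite{CG22}. Set
\begin{equation}
    \Psi(t, y) := \frac{G(ty) - F(t)}{y - G(ty)}.
\end{equation}

\begin{Theorem} \label{thm:hill_m}
For any $m \geq 1$,
\begin{equation} \label{equ:hill_Phi}
    \Phi_{\Hi_{\mathbf m}} = t + qt(F - 1)
    + \frac{q(q - 1)t^2}{1 - qt}\, \Psi\Bigl(t, \frac{1}{1 - qt}\Bigr).
\end{equation}
Counted by arity minus one, the generators and the minimal relations of $\Hi_{\mathbf m}$ have
respective series
\begin{equation}
    \gamma = F - 1 - \frac{F - G}{G^m}
    \qquad \text{and} \qquad
    \gamma \cdot \frac{d}{dt}(t\gamma) - \frac{F - G}{G^m}
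    + t^2\, \frac{\partial (y \Psi)}{\partial y} \Big|_{y = 1}.
\end{equation}
\end{Theorem}
\begin{proof}
The \emph{height} of a nonempty hill $w$ is $\hgt(w) := (\ell(w) - 1)m - w(\ell(w))$. Appending
a letter to a hill of height $h$ produces any height in $[0, h + m]$, and the height $h + m$
corresponds to repeating the last letter. Hence
$L(z) := \sum_{w \ne \epsilon} t^{\ell(w)} z^{\hgt(w)}$ satisfies
$L(z) = t + t\, (z^{m + 1} L(z) - L(1)) / (z - 1)$. Since $L(1) = F - 1$,
\begin{equation} \label{equ:L}
    L(z) = \frac{t(z - F)}{z - 1 - tz^{m + 1}}.
\end{equation}

Let $U_h(t)$ count by length the ways of extending a hill of height $h$ without ever repeating
the last letter. These series are determined by $U_h = 1 + t(U_0 + \dots + U_{h + m - 1})$, and
$U_h = G^{h + m}$ is a solution. Put $r(w) := \ell(w) + 1 - \lambda(w)$ and $\Gamma := G(ty)$.
Cutting $w$ after any position in $[\lambda(w), \ell(w)]$, and using
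$\Gamma - 1 = ty\Gamma^m$ in~\eqref{equ:L}, we obtain
\[
    \sum_{w \ne \epsilon} t^{\ell(w)} \bigl(1 + y + \dots + y^{r(w) - 1}\bigr)
    = \Gamma^m L(\Gamma) = \Psi(t, y).
\]

Iterating Lemma~\ref{lem:soft}(iii), a hill with $\nu \geq k + 1$ amounts to a nonempty hill
$w$ together with a multiset of $k$ slots chosen among the $r(w)$ slots $i > \lambda(w)$. Thus,
with $y := 1 / (1 - qt)$,
\[
    \sum_{k \geq 0} q^k D_{k + 1} = \sum_{w \ne \epsilon} t^{\ell(w)} y^{r(w)}
    = F - 1 + (y - 1) \Psi(t, y).
\]
Since $\Phi_{\Hi_{\mathbf m}} = t + t \sum_{k \geq 1} q^k (D_k - D_{k + 1})$, this
proves~\eqref{equ:hill_Phi}. The coefficients of $q$ and $q^2$ are
$D_2 = t\Psi(t, 1) = (F - G) / G^m$ and $D_3 = t^2\, \partial_y (y\Psi)|_{y = 1}$. We conclude
with $\gamma = D_1 - D_2$ and~\eqref{equ:relations}.
\end{proof}

For $m = 2$, we find $1, 2, 7, 29, 133, 654$ generators from arity $2$ on, and
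$1, 6, 35, 206, 1231$ relations from arity $3$ on. These values again agree with the
computations of~\cite{CG23}.

\subsubsection{Dyck paths}
Let $C_j := \frac{1}{j + 1} \binom{2j}{j}$ be the $j$-th Catalan number.

\begin{Theorem} \label{thm:dyck}
For $1 \leq k \leq n$,
\begin{equation}
    \dim H_k(\Hi_{\mathbf 1})(n + 1) = \binom{2n - k - 1}{k - 1} C_{n - k}.
\end{equation}
In particular, for $n \geq 2$, the operad $\Hi_{\mathbf 1}$ has $\binom{2n - 3}{n - 1}$ minimal
relations of arity $n + 1$.
\end{Theorem}
\begin{proof}
A hill of height $0$ is prime. If $w$ has positive height, then $w(j) \leq j - 2$ for all
$j \geq \lambda(w)$, because $w$ increases strictly from position $\lambda(w)$ on. So $w^-$ is
a nonempty hill with the same last letter, and its height is $\hgt(w) - 1$. Hence
$\nu(w) = \hgt(w) + 1$ for every nonempty hill $w$. Since
$z - 1 - tz^2 = (z - F)(1 / F - tz)$, Equation~\eqref{equ:L} gives
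\[
    \Phi_{\Hi_{\mathbf 1}} = t(1 + qL(q)) = \frac{t}{1 - qtF(t)}.
\]

Write $\Betti := \Betti_{\Hi_{\mathbf 1}}$ and $V := \Betti\, F(\Betti)$, so that
$\Betti = V - V^2$. By~\eqref{equ:inverse}, $\Betti = t + qtV$. Therefore
$V = t + qtV + V^2$, whose solution divisible by $t$ is
\[
    V = \sum_{j \geq 0} \frac{C_j\, t^{j + 1}}{(1 - qt)^{2j + 1}}.
\]
The coefficient of $t^{n + 1} q^k$ in $qtV$ comes from $j = n - k$ and is the stated one. For
$k = 2$ it is $(2n - 3) C_{n - 2} = \binom{2n - 3}{n - 1}$.
\end{proof}

The numbers $\binom{2n - 3}{n - 1}$, $n \geq 2$, are $1, 3, 10, 35, 126, 462, \dots$ They form
Sequence A001700 of~\cite{Slo}, as conjectured in~\cite{CG23}.

\section*{Conclusion and open questions}
Minimal presentations and all the Betti numbers are now known for $\Cl_\delta$ when $\delta$ is
unimodal, and for $\Hi_\delta$ when $\delta$ is weakly increasing. This answers the second and
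third groups of questions at the end of~\cite{CG23}. The first group, about morphisms to other
operads, is not addressed here. Two further problems remain.
\begin{enumerate}
    \item {\bf (Differentials of the minimal models)} --- We have counted the generators of the
    minimal models, but we have made the differential explicit only at the level of the
    relations. Is there a formula in all degrees in terms of critical marked cliffs?

    \item {\bf (Hills for nonmonotone range maps)} --- Quotients of $\Cl_\delta$ on
    $\delta$-hills can also be considered for unimodal $\delta$ that are not weakly increasing.
    Neither of our two methods covers them. Does their homology satisfy an analogue of
    Theorem~\ref{thm:main}?
\end{enumerate}

\end{document}
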